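# Galois closures, nonsmoothable algebras, and entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava and Satriano asked whether the $S_n$-closure of a commutative algebra of dimension $n$ over a field always has dimension at least $n!$. For smoothable algebras, the answer is yes by semicontinuity. We bound the dimension of the closure of any local algebra from below in terms of its Hilbert function, in every characteristic. As a consequence, the answer is yes if $\mathfrak m^3=0$ and $n\ge25$, if $\mathfrak m^4=0$ and $n\ge120$, or if the Hilbert function is sufficiently concentrated. In characteristic zero, we also treat $n=8$, the first case not covered by semicontinuity. The general question is not settled here.

## 1. Introduction

To pass from a separable polynomial to its splitting algebra, one adjoins a full set of roots in the universal way. Bhargava and Satriano [1] extended this construction to every ring of finite rank. Let $A$ be a commutative algebra of dimension $n$ over a field $k$. Given $a\in A$, let $a^{(i)}\in A^{\otimes n}$ have $a$ in the $i$th place and $1$ elsewhere, and let $P_a(T)$ be the characteristic polynomial of multiplication by $a$. The *$S_n$-closure* $G(A)$ is the quotient of $A^{\otimes n}$ by the coefficients of all the polynomials
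$$P_a(T)-\prod_{i=1}^n\bigl(T-a^{(i)}\bigr).$$
Set $g(A):=\dim_kG(A)$.

Bhargava and Satriano proved that forming $G(A)$ commutes with base change, and that $g(A)=n!$ if $A$ is étale or monogenic. They also computed the closure of a product; their formula says that $g(A)/n!$ is multiplicative. They showed that $g(A)$ can exceed $n!$, and is largest for the local algebra with $\mathfrak m^2=0$. They left open whether, for every $A$,
$$g(A)\ge n!.\tag{1.1}$$
By their results, it is enough to consider a local algebra $(A,\mathfrak m)$ with residue field $k$.

Since $g$ is upper semicontinuous, (1.1) holds if $A$ is *smoothable*, that is, a limit of étale algebras. However, Iarrobino [5] found nonsmoothable algebras in three variables, and Iarrobino and Emsalem [6] found some of dimension 8 with $\mathfrak m^3=0$. Moreover, Poonen [9] showed that the scheme of based algebras of rank $n$ has dimension asymptotic to $2n^3/27$, which is attained asymptotically by the algebras with $\mathfrak m^3=0$. The smoothable locus has dimension only $n^2$. Off this locus, a degeneration to a graded or monomial algebra is of no help, since it bounds $g(A)$ from above. So far as we know, (1.1) had not been established on any other component.

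In Section 2, we'll prove our main inequality, Theorem (2.4). We choose a basis of standard monomials for $A^{\otimes n}$ over its ring of symmetric tensors, in the manner of Macaulay [8]. We weight this basis using a filtration of $A$, and compute the entropy of the resulting distribution. The basis is indexed by a generator and a vector of exponents. Each exponent carries no more entropy than a geometric variable, so the rest must be carried by the generator. The algebra $A$ need not be graded.

In Section 3, we'll derive (1.1) in three situations. Theorem (3.1) covers every local algebra with $\mathfrak m^3=0$ and $n\ge25$, and every one with $\mathfrak m^4=0$ and $n\ge120$. Proposition (3.2) covers algebras whose length is concentrated in a narrow range of degrees. Example (3.3) covers the large members of Iarrobino's family.

In Section 4, we'll work in characteristic zero, and view the closure as a space of coinvariants for a Lie algebra, much as Feigin and Loktev [4] do for Weyl modules. Kostant's theorem [7] then yields a second bound, from which we obtain (1.1) for every algebra of dimension at most 8.

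These results fall short of a full answer. In particular, they do not cover long, nearly constant Hilbert functions, nor all algebras with $\mathfrak m^3=0$ and $9\le n\le24$.

## 2. Entropy

In this section, we prove the main inequality. Let $(A,\mathfrak m)$ be a local $k$-algebra of dimension $n$ with residue field $k$.

Fix a basis $b_0=1,b_1,\dots,b_{n-1}$ of $A$ with $b_a\in\mathfrak m$ for $a\ge1$. Fix integers $w_0=0$ and $w_1,\dots,w_{n-1}\ge1$, the *weights*, such that each product $b_ab_{a'}$ is a combination of those $b_c$ with $w_c\ge w_a+w_{a'}$. For instance, lift a basis of each $\mathfrak m^i/\mathfrak m^{i+1}$, and give the lifts weight $i$. We call these the *$\mathfrak m$-adic weights*.

Set $M:=A^{\otimes n}$. The weight of a basic tensor $b_{a_1}\otimes\cdots\otimes b_{a_n}$ is $\sum w_{a_i}$. For an integer $D$, let $M_{>D}$ be the ideal spanned by the basic tensors of weight greater than $D$.

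For $\alpha,\beta\in\mathbf N^{n-1}$, set
$$|\alpha|:=\sum\alpha_a,\qquad w(\alpha):=\sum\alpha_aw_a,\qquad c(\alpha,\beta):=\prod\binom{\alpha_a+\beta_a}{\beta_a}.$$
Let $t_\alpha$ be the sum of the distinct basic tensors in which $b_a$ occurs exactly $\alpha_a$ times for each $a\ge1$; thus $t_\alpha=0$ if $|\alpha|>n$. The nonzero $t_\alpha$ form a basis of $\Gamma:=M^{S_n}$. Those with $\alpha\ne0$ span the nilpotent ideal $\Gamma_+:=\Gamma\cap M_{>0}$.

**Lemma (2.1)** (1) *The difference $t_\beta t_\alpha-c(\alpha,\beta)\,t_{\alpha+\beta}$ is a linear combination of the $t_\delta$ with $|\delta|<|\alpha|+|\beta|$.*

(2) *The ring $M/\Gamma_+M$ is a quotient of $G(A)$, and the $\Gamma$-module $M$ can be generated by $g(A)$ elements.*

**Proof.** Multiply a term of $t_\beta$ by a term of $t_\alpha$. If their factors from $\mathfrak m$ occupy disjoint sets of places, then the product is a term of $t_{\alpha+\beta}$, and each such term arises $c(\alpha,\beta)$ times. Otherwise, the product has factors from $\mathfrak m$ in fewer than $|\alpha|+|\beta|$ places. Since $t_\beta t_\alpha$ is symmetric, (1) follows.

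If $a\in A$ has residue $a_0\in k$, then $P_a(T)=(T-a_0)^n$. So the defining relations of $G(A)$ are symmetric and lie in $M_{>0}$. Hence they lie in $\Gamma_+$, and Nakayama's lemma yields (2).

**Lemma (2.2)** *Set $g:=g(A)$. There exist a finite set $\Delta\subset\mathbf N^{n-1}\times\{1,\dots,g\}$ and a function $\omega\colon\Delta\to\mathbf N$ with the following properties.*

(1) *Each value $D$ is taken by $\omega$ as many times as there are basic tensors of weight $D$.*

(2) *If $(\alpha,i)\in\Delta$, then $|\alpha|\le n$.*

(3) *If $(\alpha+\beta,i)\in\Delta$ and $c(\alpha,\beta)\ne0$ in $k$, then $(\alpha,i)\in\Delta$ and*
$$\omega(\alpha+\beta,i)\ge\omega(\alpha,i)+w(\beta).$$

**Proof.** Let $v_1,\dots,v_g$ generate $M$ over $\Gamma$. Order the pairs $(\alpha,i)$ first by $|\alpha|$, then lexicographically by $\alpha$, and then by $i$. Every pair has finitely many predecessors, and adding a fixed $\beta$ to the first component preserves the order.

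For $D\in\mathbf Z$, let $\Delta_D$ be the set of pairs $(\alpha,i)$ for which the relation
$$t_\alpha v_i\in M_{>D}+\sum_{(\alpha',i')<(\alpha,i)}k\,t_{\alpha'}v_{i'}\tag{2.2.1}$$
is false. The corresponding elements $t_\alpha v_i$ form a basis of $M/M_{>D}$. Moreover, $\Delta_D\subset\Delta_{D+1}$, and $\Delta_D$ is empty for $D<0$. Let $\Delta$ be the union of the $\Delta_D$, and let $\omega(\alpha,i)$ be the least $D$ with $(\alpha,i)\in\Delta_D$. Then (1) and (2) hold.

To prove (3), assume $c(\alpha,\beta)\ne0$ in $k$. Suppose (2.2.1) holds, and multiply it by $t_\beta$. We have $t_\beta M_{>D}\subset M_{>D+w(\beta)}$. By Lemma (2.1)(1), each $t_\beta t_{\alpha'}v_{i'}$ is a combination of elements indexed by predecessors of $(\alpha+\beta,i)$. The same is true of
$$t_\beta t_\alpha v_i-c(\alpha,\beta)\,t_{\alpha+\beta}v_i.$$
Therefore, $(\alpha+\beta,i)\notin\Delta_{D+w(\beta)}$. Now take $D:=\omega(\alpha+\beta,i)-w(\beta)$. For this $D$, the relation (2.2.1) must be false. So $(\alpha,i)\in\Delta_D$, as required.

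The *entropy* of a distribution $(p_j)$ is $-\sum p_j\log p_j$, and $H(Y)$ denotes the entropy of the distribution of a random variable $Y$. We use three standard facts [3, Chap. 2]:

- Entropy is subadditive: $H(Y,Y')\le H(Y)+H(Y')$.
- If $Y$ takes at most $N$ values, then $H(Y)\le\log N$.
- For any distribution $(r_j)$, we have $-\sum p_j\log p_j\le-\sum p_j\log r_j$.

For $0<x<1$, set
$$\gamma(x):=-\log(1-x)-\frac{x\log x}{1-x},$$
and set $\gamma(0):=0$. This function is continuous and increasing.

**Lemma (2.3)** *Let $0<x<1$ and $2\le P\le\infty$. Let $Y$ take finitely many integer values $j$ with $0\le j<P$, and set $p_j:=\Pr(Y=j)$. Assume $p_{j+1}\le xp_j$ for all $j\ge0$. Then $H(Y)\le\gamma(x)-\gamma(x^P)$, where $x^\infty:=0$.*

**Proof.** For $0\le j<P$, set $r_j:=x^j(1-x)/(1-x^P)$. Then $\sum r_j=1$, and the ratios $p_j/r_j$ do not increase. So there is a $j_0$ such that $(j-j_0)(p_j-r_j)\le0$ for every $j$. Summing yields
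$$\sum jp_j\le\sum jr_j=\frac x{1-x}-\frac{Px^P}{1-x^P}.$$
Hence
$$H(Y)\le-\sum p_j\log r_j=-\log r_0-\Bigl(\sum jp_j\Bigr)\log x\le\gamma(x)-\gamma(x^P).$$

**Theorem (2.4)** *Let $0<q<1$. Set $Z:=\sum_{a=0}^{n-1}q^{w_a}$, and let $\eta$ be the entropy of the distribution $(q^{w_a}/Z)$. Then*
$$\log g(A)\ge n\eta-\sum_{a=1}^{n-1}\gamma(q^{w_a}).\tag{2.4.1}$$
*More generally, for any subset $E\subset\{1,\dots,n-1\}$ with $s$ elements,*
$$\log g(A)\ge n\eta-\log\binom{n+s}s-\sum_{a\ge1,\ a\notin E}\gamma(q^{w_a}).\tag{2.4.2}$$

**Proof.** Choose $(\alpha,i)\in\Delta$ at random with probability $q^{\omega(\alpha,i)}/Z^n$. By Lemma (2.2)(1), these probabilities are, after relabeling, those of the product of $n$ copies of $(q^{w_a}/Z)$. So $H(\alpha,i)=n\eta$.

The index $i$ takes at most $g(A)$ values. By Lemma (2.2)(2), the vector $(\alpha_a)_{a\in E}$ takes at most $\binom{n+s}s$ values. By subadditivity, it therefore suffices to prove, for each $a\ge1$, that
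$$H(\alpha_a)\le\gamma(x)\quad\text{where }x:=q^{w_a}.$$
Let $\mathbf e_a$ denote the $a$th unit vector.

Suppose $k$ has characteristic zero. By Lemma (2.2)(3), subtracting $\mathbf e_a$ maps the event $\alpha_a=j+1$ injectively into the event $\alpha_a=j$, and lowers $\omega$ by at least $w_a$. Hence
$$\Pr(\alpha_a=j+1)\le x\Pr(\alpha_a=j).$$
So Lemma (2.3) applies with $P=\infty$.

Suppose $k$ has characteristic $p>0$. Let $Y_l$ be the coefficient of $p^l$ in the base-$p$ expansion of $\alpha_a$. If $Y_l=j+1\ge1$, then $\binom{\alpha_a}{p^l}\equiv j+1\not\equiv0\pmod p$ by Lucas's congruence. So we may subtract $p^l\mathbf e_a$, and Lemma (2.2)(3) gives
$$\Pr(Y_l=j+1)\le x^{p^l}\Pr(Y_l=j).$$
Lemma (2.3) with $P=p$ now yields
$$H(\alpha_a)\le\sum_{l\ge0}H(Y_l)\le\sum_{l\ge0}\Bigl(\gamma\bigl(x^{p^l}\bigr)-\gamma\bigl(x^{p^{l+1}}\bigr)\Bigr)=\gamma(x).$$
Thus (2.4.2) holds, and (2.4.1) is the case in which $E$ is empty.

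## 3. Hilbert functions

In this section, we compare the bound of Theorem (2.4) with $n!$. We keep the notation of Section 2, and set $h_i:=\dim_k\mathfrak m^i/\mathfrak m^{i+1}$. We use Stirling's estimate in the form
$$\frac1n\log n!\le\log n-1+\frac{2+\log n}{2n};$$
the last term decreases as $n$ grows.

**Theorem (3.1)** *Let $(A,\mathfrak m)$ be a local $k$-algebra of dimension $n$ with residue field $k$. Then $g(A)>n!$ in each of the following cases:*

(i) $\mathfrak m^3=0$ *and* $n\ge25$;

(ii) $\mathfrak m^4=0$ *and* $n\ge120$.

**Proof.** Use the $\mathfrak m$-adic weights, and set
$$x_i:=q^{-i},\qquad\pi_i:=h_iq^i/Z,\qquad u:=n/Z.$$
Then $\sum\pi_i=1$ and $\sum\pi_ix_i=u$ and $\pi_0=u/n$. Moreover, $\eta=\log Z+\sum\pi_i\log x_i$. So (2.4.1) says that
$$\frac1n\log g(A)\ge\log n-\Lambda,\qquad\Lambda:=\log u+\sum_{i\ge1}\pi_i\Bigl(\frac{x_i\gamma(q^i)}u-\log x_i\Bigr).$$

Suppose we have constants $a,b,c,d$ such that, for every $i\ge1$ with $h_i\ne0$,
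$$\frac{x_i\gamma(q^i)}u-\log x_i\le\frac{c+dx_i}u-(a+bx_i).\tag{3.1.1}$$
Multiply by $\pi_i$ and sum over $i\ge1$. The three identities above yield
$$\Lambda\le\log u-bu+\frac cu-a+d+\frac{(a+b)u-(c+d)}n.\tag{3.1.2}$$

We will also use the following remark. If $B,C>0$ and $4BC<1$, then the function $\log u-Bu+C/u$ first decreases, then increases up to
$$u_+:=\frac{1+\sqrt{1-4BC}}{2B},$$
and then decreases. So, on a half-line $u\ge u_0$, it is bounded by the larger of its values at $u_0$ and $u_+$.

Consider (i). Take $q:=1/4$. Then $u\ge4n/(n+3)>3.5$. Take
$$(a,b,c,d):=(0.924,\ 0.1155,\ 2.669,\ 0.0826).$$
Since $4\gamma(1/4)<2.9992$ and $16\gamma(1/16)<3.9901$, we have $x_i\gamma(q^i)\le c+dx_i$ for $i=1,2$. We also have $\log x_i\ge a+bx_i$. So (3.1.1) holds.

The numerator of the last term of (3.1.2) is positive, so we may replace $n$ by $25$. Thus
$$\Lambda\le\log u-0.0739\,u+\frac{2.669}u-0.951.$$
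The right side is less than $0.81$ at $u=3.5$, and less than $0.88$ at $u_+=9.87\ldots$. So $\Lambda<0.88$. On the other hand, $(2+\log n)/2n<0.105$ for $n\ge25$. Hence $g(A)>n!$.

Consider (ii). Take $q:=1/3$. Then $u\ge3n/(n+2)>2.95$. Take
$$(a,b,c,d):=(0.823,\ 0.0915,\ 2.668,\ 0.0658).$$
Here
$$3\gamma(1/3)<2.865,\qquad9\gamma(1/9)<3.533,\qquad27\gamma(1/27)<4.442.$$
For $i=1,3$, the inequality (3.1.1) holds term by term, as before. For $i=2$, it holds because $u>1$ and
$$9\gamma(1/9)-(c+9d)<0.28<0.55<\log9-(a+9b).$$

The numerator of the last term of (3.1.2) is at most the positive number $0.9145\,u-2.69$. Since $n\ge120$, we obtain
$$\Lambda\le\log u-0.0838\,u+\frac{2.668}u-0.779.$$
The right side is less than $0.961$ at $u=2.95$, and less than $0.965$ at $u_+=7.90\ldots$. Finally, $(2+\log n)/2n<0.029$ for $n\ge120$. So again $g(A)>n!$.

Of course, $g(A)\le n^n$ always. The next result shows that this trivial bound is often nearly attained, however long the filtration may be.

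**Proposition (3.2)** *Given $\varepsilon\in(0,1)$, there is a $\delta\in(0,1)$, independent of $k$ and $n$, with the following property. Suppose that, for some $d>0$, at most $\delta n$ of the weights $w_0,\dots,w_{n-1}$ lie outside $[d,(1+\delta)d]$. Then*
$$g(A)\ge(1-\varepsilon)^nn^n.$$

**Proof.** Fix $x\in(0,1)$, and take $q:=x^{1/d}$. Then
$$Z\ge(1-\delta)nx^{1+\delta}\quad\text{and}\quad\sum q^{2w_a}\le n(x^2+\delta).$$
By the concavity of the logarithm, the entropy of $(p_a)$ is at least $-\log\sum p_a^2$. Hence
$$\eta\ge\log n+2\log(1-\delta)+2(1+\delta)\log x-\log(x^2+\delta).$$

Let $E$ consist of those $a\ge1$ whose weight lies outside the given interval. Then $s\le\delta n$, and so
$$\frac1n\log\binom{n+s}s\le(1+\delta)\log(1+\delta)-\delta\log\delta.$$
Each term of the sum in (2.4.2) is at most $\gamma(x)$. Therefore,
$$\frac1n\log g(A)\ge\log n-\gamma(x)-\rho(x,\delta),$$
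where $\rho$ depends only on $x$ and $\delta$, and tends to $0$ with $\delta$. Choose $x$ so that $\gamma(x)<-\log(1-\varepsilon)$, and then choose $\delta$ small.

Taking $\varepsilon=1/4$, we obtain (1.1) for these algebras, because $n!\le\bigl((n+1)/2\bigr)^n\le(3n/4)^n$ for $n\ge2$.

**Example (3.3)** Let $A:=k[X_1,X_2,X_3]/I$ where $(X)^{d+1}\subset I\subset(X)^d$. These are the algebras used by Iarrobino [5] to prove that the Hilbert scheme of points of three-space is reducible. Their weights are not concentrated, yet $g(A)>n!$ for all large $d$.

Indeed, $h_i=\binom{i+2}2$ for $i<d$, and $n\sim d^3/6$. Take $q:=e^{-5/d}$. As $d\to\infty$, the sums in (2.4.1) become integrals, uniformly in $I$. First,
$$\frac Zn\longrightarrow\int_0^13t^2e^{-5t}\,dt=\frac3{125}\bigl(2-37e^{-5}\bigr).$$
Similarly,
$$\eta-\log Z\longrightarrow\frac{6-236e^{-5}}{2-37e^{-5}}.$$
So $\eta-\log n$ tends to $-0.650\ldots$. Finally,
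$$\frac1n\sum_{i\ge1}h_i\gamma(q^i)\longrightarrow\int_0^13t^2\gamma(e^{-5t})\,dt<\frac3{125}\int_0^\infty t^2\gamma(e^{-t})\,dt=\frac{24\,\zeta(4)}{125}<0.208.$$
Hence $\frac1n\log g(A)>\log n-0.86$ for large $d$, and the assertion follows.

## 4. Dimension eight

In this section, we assume $k$ has characteristic zero, and we prove a bound better suited to small $n$. Given a partition $\lambda=(\lambda_1,\lambda_2,\dots)$ of $n$, let $S_\lambda$ denote the Schur functor, and $f^\lambda$ the degree of the corresponding representation of $S_n$.

Set $\bar\lambda:=(\lambda_2,\lambda_3,\dots)$. The weights $w_a$ grade the vector space $\mathfrak m$, and so they grade $S_{\bar\lambda}(\mathfrak m)$. Let $N_\lambda$ be the dimension of the part of $S_{\bar\lambda}(\mathfrak m)$ of weight at most $n-\lambda_2$.

**Proposition (4.1)** *Let $A$ be as in Section 2. Then $g(A)\ge\sum_\lambda f^\lambda N_\lambda$.*

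**Proof.** View $\mathfrak m$ as an abelian Lie algebra acting on $A$ by multiplication. Then $x\in\mathfrak m$ acts on $M$ as $\sum x^{(i)}$. These elements generate the $k$-algebra $\Gamma$, by Lemma (2.1)(1) and induction on $|\alpha|$. So $M/\Gamma_+M=H_0(\mathfrak m,M)$. By Lemma (2.1)(2) and Schur–Weyl duality, it suffices to show that
$$\dim_kH_0\bigl(\mathfrak m,S_\lambda(A)\bigr)\ge N_\lambda.$$

Write $A=k\oplus\mathfrak m$. Multiplication by $x$ is the sum of two operators. The first, $\rho'(x)$, sends $1$ to $x$ and kills $\mathfrak m$. The second, $\rho''(x)$, kills $1$ and multiplies $\mathfrak m$ by $x$. Correspondingly, the differential of the Chevalley–Eilenberg complex
$$C:=\textstyle\bigwedge^\bullet\mathfrak m\otimes S_\lambda(A)$$
is a sum $\partial'+\partial''$.

Grade $C$ in two ways: by weight, and by *degree*, which counts all the factors from $\mathfrak m$. The map $\partial'$ preserves both gradings. The map $\partial''$ lowers the degree by one, and does not lower the weight. So the terms of weight greater than $n-\lambda_2$ form a subcomplex; let $\bar C$ be the quotient. The degree filters $\bar C$, and the associated graded complex is $(\bar C,\partial')$.

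Now, $\rho'(\mathfrak m)$ is the nilradical of a maximal parabolic subalgebra of $\mathfrak{gl}(A)$. Hence Kostant's theorem [7] gives isomorphisms of $GL(\mathfrak m)$-modules,
$$H_0(C,\partial')\cong S_{\bar\lambda}(\mathfrak m)\quad\text{and}\quad H_1(C,\partial')\cong S_{(\lambda_1+1,\lambda_3,\lambda_4,\dots)}(\mathfrak m).$$
The second module has degree $n-\lambda_2+1$, so all its weights exceed $n-\lambda_2$. Thus $H_1(\bar C,\partial')=0$. The spectral sequence of the filtration therefore yields
$$\dim_kH_0(\bar C,\partial'+\partial'')=\dim_kH_0(\bar C,\partial')=N_\lambda.$$
Since $H_0\bigl(\mathfrak m,S_\lambda(A)\bigr)$ maps onto $H_0(\bar C,\partial'+\partial'')$, the assertion holds.

**Theorem (4.2)** *Let $A$ be any commutative algebra of dimension $n\le8$ over a field of characteristic zero. Then $g(A)\ge n!$, and the inequality is strict if $A$ is not smoothable.*

**Proof.** We may assume the field is algebraically closed. If $A$ is smoothable, then the inequality holds by semicontinuity. Otherwise, by a theorem of Cartwright, Erman, Velasco, and Viray [2], we have $n=8$, and $A$ is local with Hilbert function $(1,4,3)$.

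Use the $\mathfrak m$-adic weights. Then $\mathfrak m=V\oplus W$, where $V$ has dimension 4 and weight 1, and $W$ has dimension 3 and weight 2. The part of $S_{\bar\lambda}(\mathfrak m)$ of lowest weight, $n-\lambda_1$, is $S_{\bar\lambda}(V)$. By Pieri's rule, the part of weight $n-\lambda_1+1$ is $\bigoplus_\nu S_\nu(V)\otimes W$, where $\nu$ runs over the partitions obtained by deleting one box from $\bar\lambda$. The first part always contributes to $N_\lambda$, and the second does if $\lambda_1>\lambda_2$. The hook formulas now give the following table.

| $\lambda$ | $f^\lambda$ | lower bound on $N_\lambda$ | product |
|---|---|---|---|
| $(5,2,1)$ | 64 | $20+3(10+6)=68$ | 4352 |
| $(4,3,1)$ | 70 | $45+3(20+20)=165$ | 11550 |
| $(4,2,2)$ | 56 | $20+3\cdot20=80$ | 4480 |
| $(4,2,1,1)$ | 90 | $15+3(20+4)=87$ | 7830 |
| $(3,3,2)$ | 42 | $60$ | 2520 |
| $(3,2,2,1)$ | 70 | $20+3(20+15)=125$ | 8750 |
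| $(3,2,1,1,1)$ | 64 | $4+3(15+1)=52$ | 3328 |

The last column adds up to $42810$, whereas $8!=40320$. So Proposition (4.1) yields $g(A)>8!$.
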